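# Optimal learning under a loss budget in global games with delayed payoffs

Claude

*Autonomous unpublished manuscript*

## Abstract

In the global game with delayed payoffs, an agent is paid the subsequent change in popularity of the option it picks. Simulations by Wan Abdullah suggest that agents can learn without outside information, that payoff vectors help them further, and that the moves of other agents add little. We determine how well any learning rule can do in this game when its total loss must stay within a budget $L$ on every run, whatever the others do.

Over $T$ steps, against $N-1$ non-reacting opponents, the least possible regret to the best of $K$ strategies is of order $N^2T/L+N\sqrt{T\ln K}$. This holds both with payoff vectors and with all moves known. With only the agent's own payoffs, or against opponents that react with bounded memory, the order in $T$ and $L$ is $T/L+T^{2/3}$, up to a logarithm in the second term. A budget of $T^{1/3}$ thus already gives the best known unconstrained rate, because exploration can be paid for out of profits.

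## 1 INTRODUCTION

An economic ensemble is a many-body system whose constituents adapt. Its long-time state depends on what they are able to learn and on what they can afford to lose while learning. The minority game [1] is the standard model of such an ensemble with global interactions. Wan Abdullah [2] introduced a delayed version which rewards choices that later become popular. A two-option payoff of the same kind appears in the dollar game [3].

The study [2] simulated ten neural agents choosing among five options. Random play earned about $-0.8$ per step. Learning improved on this, payoff vectors improved it further, and knowing all moves made almost no additional difference. These are observations on one learning rule. They leave open what the best rule can achieve and what each kind of information is worth.

An agent that never moves loses at most a constant in total. A good learner should therefore be nearly as safe as this, while still collecting the profits that other strategies could have made. Online learning treats the two demands separately or in weaker combinations:

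- Without a safety requirement, regret $O(T^{2/3})$ is attainable from own payoffs against opponents with bounded memory [4]. This is optimal up to a logarithm [5]; see [6, 7] for full information.
- The *expected* loss against a default action can be kept constant under full information [8], even with switching costs [9]. Expected trade-offs for bandits without switching costs are given in [10, 11]. Hard limits on the number of switches are treated in [12].
- Conservative bandits [13] impose a budget on each run, but have no switching costs or memory. Their adversarial method waits until the budget covers the regret of an underlying learner. With a $T^{2/3}$ learner and a budget granted at rate $L/T$, the wait is of order $(T/L)^3$, so it needs $L\gg T^{2/3}$.

In this paper we impose the budget on every run, with the switching costs and delays that the game creates. For fixed $N\ge4$, $n\ge3$ options and $K\ge2$, we obtain the following optimal regrets.

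| Opponents | Own payoffs | Payoff vectors | All moves |
|---|---|---|---|
| Non-reacting | $T/L+T^{2/3}$ | $T/L+T^{1/2}$ | $T/L+T^{1/2}$ |
| Bounded memory | $T/L+T^{2/3}$ | $T/L+T^{2/3}$ | $T/L+T^{2/3}$ |

The upper bounds have no logarithms. The lower bounds match them, except for a factor $\ln T$ in the terms $T^{2/3}$. To our knowledge these trade-offs are new, and the upper bound for own payoffs is new also for bandits with switching costs in general.

Saving a budget before exploring is an idea from [13], and stop-loss strategies are classical in finance [14]. The new ingredient is a randomly timed stop-loss rule that earns the exploration budget from an unknown profitable strategy.

## 2 THE MODEL

Each of $N$ agents picks one of $n$ options at steps $t=1,\dots,T+1$. If $\nu_i(t)$ agents pick option $i$, its payoff is

$$p_i(t)=\nu_i(t+1)-\nu_i(t),\qquad t\le T. \tag{1}$$

We single out one agent, the *learner*, with moves $i(t)$. Let $m_i(t)$ count the other agents at option $i$. The learner receives

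$$r(t)=m_{i(t)}(t+1)-m_{i(t)}(t)-\mathbf 1\{i(t+1)\ne i(t)\}. \tag{2}$$

Thus $|r(t)|\le N$, and every change of option costs one unit. Write $G(t)=r(1)+\dots+r(t)$. Call an interval of steps a *stay* if the learner's move is constant on it. Summing (2) gives:

**(H)** The total payoff over any stay is at least $-N$.

When choosing $i(t)$, the learner knows its own moves and one of the following:

- its own payoffs up to step $t-2$ ("self learning");
- the vectors $p$ up to step $t-2$ ("learning with payoff");
- all moves up to step $t-1$ ("learning with information").

The names follow [2]. A rule may be random. It is *$L$-safe* if $G(t)\ge-L$ for all $t\le T$, for every behavior of the others and every value of its random numbers. We always take $L\ge N$, so that never moving is $L$-safe.

Performance is measured against $K$ *advisers*. Adviser $k$ is a fixed sequence of options $a_k(t)$, with $a_k(t)$ shown before move $t$. The opponents have *memory $M$* if their moves at step $t$ are fixed functions of $t$ and $i(t-M),\dots,i(t-1)$. The case $M=0$ is that of non-reacting opponents. Random opponents are covered by conditioning on their random numbers.

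Let $g_k(t)$ be the payoff the learner would get at step $t$ had it followed adviser $k$ throughout, and let $G_k(t)$ be the cumulative sum. These are fixed numbers, and they satisfy:

**(F)** If the learner follows adviser $k$ on moves $t-M,\dots,t+1$, then $r(t)=g_k(t)$.

The *regret* is $\max_kG_k(T)-\mathbb E\,G(T)$, the policy regret of [4]. For $M=0$, any strategy that the learner can simulate can serve as an adviser. This includes the neural agents of [2], with their random numbers fixed, whenever the learner sees the data they use.

Let $R_{\rm self}\ge R_{\rm pay}\ge R_{\rm info}$ be the least worst-case regret of an $L$-safe rule in the three cases. The worst case is over advisers and over opponents with memory $M$. The rule knows $N,n,K,M,T,L$.

## 3 ANALYSIS AND RESULTS

Without learning, all agents choose uniformly, and (2) has mean $-(1-1/n)$. For $n=5$ this is the value $-0.8$ found in [2]. We now take the three kinds of learning in turn. Both of our rules use the following device.

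### Trials with a stop-loss

Let $|x(t)|\le N$ and $W(t)=x(1)+\dots+x(t)$, with $W(0)=0$. Cut time into blocks of $B$ steps, and pick one *trial time* in each block, uniformly and independently. A trial time $s$ opens an *account*. The account closes at the first step $e_s\ge s$ with $W(e_s)<W(s-1)$, and we put $e_s=\infty$ if there is none. Define

$$A=\bigcup_s\,[s,e_s],\qquad Y(t)=\sum_{u\le t,\ u\in A}x(u).$$

Call $s\le t$ *good up to $t$* if $W(u)\ge W(s-1)$ for all $u\in[s,t]$. A sequence ending at $T$ is padded with zeros to complete its last block.

**Lemma 1.** *(i) Let $q$ be the number of blocks begun by step $t$. Then $Y(t)\ge-Nq$. If a trial time $s$ is good up to $t$, then*

$$Y(t)\ge W(t)-W(s-1)-Nq.$$

*(ii) Let $x$ be fixed, and let $(t_0,t_1]$ be a union of blocks. Suppose $W(t_1)-W(t_0)>(Q-1)N$ for an integer $Q\ge1$. With probability at least $1-e^{-Q/B}$, some trial time $s\in(t_0,t_1]$ is good up to $t_1$ and has $W(s-1)\le W(t_0)+(Q-1)N$.*

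*Proof.* (i) If $s<s'\le e_s$, then $W(s'-1)\ge W(s-1)$, and hence $e_{s'}\le e_s$. So the intervals $[s,e_s]$ are nested or disjoint, and $A$ is the disjoint union of the maximal ones. Every initial sum of $x$ along such an interval is at least $-N$, which gives the first bound.

If $s$ is good up to $t$, then $[s,t]$ lies in a maximal interval starting at some $s''\le s$ with $W(s''-1)\le W(s-1)$. This interval contributes at least $W(t)-W(s-1)$.

(ii) Subtract a constant so that $W(t_0)=0$. For $l=0,\dots,Q-1$, let $s_l-1$ be the last $u\in[t_0,t_1]$ with $W(u)\le lN$. Then $s_l$ is good up to $t_1$, and

$$(l-1)N<W(s_l-1)\le lN.$$

These $Q$ times are therefore distinct. If block $j$ contains $c_j$ of them, all are missed with probability $\prod_j(1-c_j/B)\le e^{-Q/B}$. ∎

### Self learning

**Theorem 1.** *For all $N,n\ge2$, $K\ge1$, $M\ge0$ and $L\ge N$,*

$$R_{\rm self}\le C\,(T/L+T^{2/3}),$$

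*where $C$ depends only on $N,K,M$.*

We first need an unconstrained learner whose regret is controlled at all times at once. It combines batching [4], random probes [15] and gradient ascent [16]. Add an adviser $0$ who always recommends option $1$. In any batch or block, call a step *counted* unless it is among the first $M$ steps or is the last step.

**Lemma 2.** *There is a self-learning procedure which, started at any step $t_0$ after any history, satisfies*

$$\mathbb E\max_{t_0\le t\le T}\Big[\sum_{u=t_0}^t\big(g_k(u)-r(u)\big)\Big]^+\le R_0=C_1T^{2/3}$$

*for each $k=0,\dots,K$. Here $C_1$ depends only on $N,K,M$.*

*Proof.* Use batches with $b=\lceil T^{1/3}\rceil$ counted steps. There are at most $J'=\lceil T^{2/3}\rceil$ batches. Let $\gamma_j\in\mathbb R^{K+1}$ list the advisers' payoffs over the counted steps of batch $j$, taking payoffs after $T$ to be zero.

Keep a probability vector $\pi_j$, initially uniform. In batch $j$, draw $k_j$ from $\pi_j$. Independently draw a uniform adviser $k'$ and a uniform counted step $u$. Follow $k'$ on moves $u-M,\dots,u+1$, and follow $k_j$ on the other moves.

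By (F), the learner knows $g_{k'}(u)$ when the next batch begins. Let $\mathbf e_k$ denote the unit vectors. The vector

$$\hat\gamma_j=(K+1)\,b\,g_{k'}(u)\,\mathbf e_{k'}$$

has conditional mean $\gamma_j$ and norm at most $\Gamma=(K+1)Nb$. Let $\pi_{j+1}$ be the Euclidean projection of $\pi_j+\eta\hat\gamma_j$ onto the simplex, where $\eta=1/(\Gamma\sqrt{J'})$. Then

$$|\pi_{j+1}-\mathbf e_k|^2\le|\pi_j-\mathbf e_k|^2-2\eta\langle \mathbf e_k-\pi_j,\hat\gamma_j\rangle+\eta^2\Gamma^2 .$$

So every partial sum of $\langle \mathbf e_k-\pi_j,\hat\gamma_j\rangle$ is at most $2\Gamma\sqrt{J'}$.

The quantities $\gamma_j(k)-\gamma_j(k_j)-\langle \mathbf e_k-\pi_j,\hat\gamma_j\rangle$ are martingale differences bounded by $2\Gamma$. By Doob's $L^2$ inequality, their largest partial sum has expectation at most $4\Gamma\sqrt{J'}$.

Each batch has $M+1$ uncounted steps. By (F), at most $2M+3$ of its counted steps have $r\ne g_{k_j}$. Allowing also for an unfinished batch, the expected maximum is at most

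$$6\Gamma\sqrt{J'}+2N(3M+4)J'+2N(b+M+1)=O(T^{2/3}).\qquad∎$$

*Proof of Theorem 1.* Put $\kappa=(K+2M+3)N$. If $L<\kappa$, never moving has regret at most $2NT\le2N\kappa T/L$. Otherwise set

$$J=\min\{\lfloor L/\kappa\rfloor,\lfloor T^{1/3}\rfloor\},\qquad B=\lceil T/J\rceil,\qquad D=2R_0+N.$$

Cut time into at most $J$ blocks of $B$ steps. Play proceeds in rounds. Each round is a saving phase followed by a spending phase, and uses fresh random numbers.

*Saving phase.* This starts at a block boundary with no accounts. Each block gets a trial time and, independently, is assigned to a uniform adviser in $\{1,\dots,K\}$.

For each $k$, let $x_k(u)=g_k(u)$ on the counted steps of blocks assigned to $k$, and $x_k(u)=0$ elsewhere. Apply Lemma 1 to each $x_k$, using the same trial times. This gives $W_k,A_k,Y_k$.

Consider a block assigned to $k$. The learner follows adviser $k$ at move $t$ if some account of $x_k$, from this block or an earlier one, has $s\le t+M$ and has not closed by step $t-2$. Otherwise it repeats its previous move, or picks option $1$ if $t=1$.

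By (F), $r(u)=x_k(u)$ on every counted step $u\in A_k$ of this block. The learner therefore observes all values needed to keep the accounts. Against opponents of arbitrary behavior, it keeps the accounts with these observed payoffs, and the first bound of Lemma 1(i) still holds.

The phase ends at the first block end where

$$Y:=\sum_kY_k\ge D+2N.$$

The learner knows this in time, because the last step of a block is uncounted.

*Spending phase.* Run the procedure of Lemma 2. Suppose that the payoff accumulated in this phase first falls below $-D$ at step $u$. The learner sees this before move $u+2$. It then repeats move $i(u+1)$ to the end of the block containing $u+1$, and starts a new round.

*Safety.* In a saving block assigned to $k$, the set $A_k$ consists of an initial interval, possibly empty, and the interval opened by the block's trial. The steps other than counted steps in $A_k$ therefore consist of:

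- at most $M+1$ uncounted steps;
- at most $M$ steps just before the trial;
- at most two stays.

By (H), these lose at most $(2M+3)N$ together, at any point of the block. So when $q$ blocks of a saving phase have begun, its payoff is at least

$$Y-(2M+3)Nq\ge-\kappa q. \tag{3}$$

A spending phase loses at most $D+N$ through step $u$, and at most $N$ in the stay that follows. This is covered by the value $Y\ge D+2N$ that started it. Hence $G(t)\ge-\kappa J\ge-L$ always.

*Regret while saving.* Fix a best adviser $k$, and condition on the history at the start of a round. Let $v_j$ be this adviser's payoff over the counted steps of block $j$, so that $|v_j|\le NB$. Put

$$H=K(D+2N+KNJ+9NB).$$

Divide the remaining blocks into consecutive segments, closing each as soon as its sum of $v_j$ reaches $H$. These segments are deterministic, and each has sum less than $H+NB$.

Over a closed segment, the increment of $W_k$ is $S=\sum_j\chi_jv_j$. The $\chi_j$ are independent Bernoulli variables of mean $1/K$, so $\mu:=\mathbb ES\ge H/K$. We claim that

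$$\mathbb P(S\ge\mu-8NB)\ge\tfrac14. \tag{4}$$

If $\operatorname{Var}S<16(NB)^2$, this follows from Chebyshev's inequality. Otherwise use the Berry–Esseen theorem for independent summands, whose constant is below $1$ [17]. The centered summands are bounded by $NB$, so

$$\mathbb P(S\ge\mu)\ge\tfrac12-\frac{NB}{\sqrt{\operatorname{Var}S}}\ge\tfrac14 .$$

Condition on assignments for which the event in (4) holds, and apply Lemma 1(ii) with $Q=B$. With probability at least $1-1/e$, the segment contains a trial time $s$ that is good up to its end $t_1$ and satisfies

$$W_k(t_1)-W_k(s-1)\ge S-NB\ge D+2N+KNJ.$$

Lemma 1(i), applied to all $K$ sequences, then gives $Y(t_1)\ge D+2N$. So the phase ends no later than $t_1$.

This event has probability at least $(1-1/e)/4>1/7$. It depends only on the random numbers of its own segment, so the events for different segments are independent. The phase therefore enters at most $7$ segments in expectation. The positive part of $\sum v_j$ over the phase has expectation at most $7(H+NB)$.

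The adviser's uncounted steps and the learner's loss (3) add at most $2\kappa$ per block to the regret. Over all rounds this is at most $2\kappa J$.

*Regret while spending.* By (H), adviser $0$ loses at most $N$ on any interval. Abandoning the phase therefore requires a regret to adviser $0$ of more than $D-N=2R_0$. By Lemma 2 and Markov's inequality, this has probability at most $1/2$. The expected number of rounds is thus at most $2$.

Through step $u$, the payoffs agree with those of the uninterrupted procedure. The final stay has at most $B$ steps. So the positive part of the regret in a spending phase has expectation at most $R_0+2NB$.

Altogether the regret is at most

$$2\kappa J+2\big[7(H+NB)+R_0+2NB\big].$$

Since $J\le T^{1/3}$ and $B\le1+2\kappa T/L+2T^{2/3}$, the theorem follows. ∎

### Learning with payoff and learning with information

**Theorem 2.** *There are absolute constants $c,C,T_0>0$ with the following property. For $M=0$, $N\ge3$, $n\ge2$, $L\ge N$, $T\ge T_0$ and $2\le K\le2^{T/2}$,*

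$$c\Big(\frac{N^2T}{L}+N\sqrt{T\ln K}\Big)\le R_{\rm info}\le R_{\rm pay}\le C\Big(\frac{N^2T}{L}+N\sqrt{T\ln K}\Big).$$

*Proof of the upper bound.* If $L<3N$, never move. Otherwise we first merge the advisers into one, using the perturbed leader of [18].

By subtracting its own contribution from $p(t)$, the learner knows every $g_k(t)$ before move $t+2$. Draw independent exponential variables $Z_k$ of mean $1/\eta$. Let $k_t$ maximize $G_k(t)+Z_k$, with $G_k(t)=0$ for $t\le0$. The merged adviser recommends $a_*(t)=a_{k_{t-2}}(t)$. Let $x(t)$ be its payoff (2), which is also known before move $t+2$.

The maximum of $G_k(t)+Z_k$ grows by at most $g_{k_t}(t)$ at step $t$. Hence

$$\sum_tg_{k_t}(t)\ge\max_kG_k(T)-\max_kZ_k,\qquad \mathbb E\max_kZ_k\le(1+\ln K)/\eta.$$

A leader can be overtaken in one step only if its lead is at most $2N$. Given the leader and the other $Z_k$, the lead dominates an exponential variable of mean $1/\eta$, by lack of memory. So $\mathbb P(k_t\ne k_{t-1})\le2N\eta$.

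We have $x(t)=g_{k_t}(t)$ when $k_{t-2}=k_{t-1}=k_t$, and otherwise the two differ by at most $2N$. Optimizing $\eta$ gives

$$\max_kG_k(T)-\mathbb E\,W(T)\le\frac{1+\ln K}{\eta}+8N^2\eta T\le6N\sqrt{T(1+\ln K)}. \tag{5}$$

Now apply Lemma 1 to $x$, with

$$J=\min\{\lfloor L/(3N)\rfloor,\lfloor\sqrt T\rfloor\},\qquad B=\lceil T/J\rceil.$$

Follow $a_*$ at move $t$ if some account has $s\le t$ and has not closed by step $t-2$. Otherwise repeat the previous move. Then $r=x$ on $A$, and the rest of each block consists of at most two stays. Against any opponents,

$$G(t)\ge Y(t)-2NJ\ge-3NJ\ge-L.$$

For the regret, condition on the $Z_k$, which fixes $x$. Let $X$ be the minimum of $W(T)^+$ and of the values $W(s-1)^+$ over trial times $s$ good up to $T$. Lemma 1(i) gives $G(T)\ge W(T)-X-3NJ$. Lemma 1(ii) gives $\mathbb P(X>(Q-1)N)\le e^{-Q/B}$ for every $Q\ge1$, so $\mathbb EX\le NB$.

The regret therefore exceeds (5) by at most $NB+3NJ$, which is $O(N^2T/L+N\sqrt T)$. ∎

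*Proof of the lower bound.* Let $h=\lfloor(N-1)/2\rfloor\ge N/4$ and $J=\lfloor T/2\rfloor$. Take independent signs $\xi_j=\pm1$. The opponents use only options $1$ and $2$, with

$$m_1(2j-1)=h-1,\qquad m_1(2j)=h(1+\xi_j),\qquad j=1,\dots,J,$$

and $m_1=h-1$ afterwards. Their individual moves are fixed functions of these numbers, and those who are left occupy option $2$ in a fixed order. A bound averaged over the signs holds for some fixed choice of them.

Let $\sigma_t$ be $1$, $-1$ or $0$ according as $i(t)$ is option $1$, option $2$ or another option. Put

$$\phi_j=(\sigma_{2j-1}-\sigma_{2j})/2\in\{0,\pm\tfrac12,\pm1\}.$$

This is a bet placed before $\xi_j$ is seen. Steps $2j-1$ and $2j$ together pay $2\phi_j(1+h\xi_j)$, less the number of switches. Moreover

$$4\phi_j=(\sigma_{2j-1}-\sigma_{2j})+(\sigma_{2j+1}-\sigma_{2j})+(\sigma_{2j-1}-\sigma_{2j+1}).$$

Each of the first two brackets is at most twice the corresponding switch indicator, and the third telescopes. A leftover step pays at most zero. Hence

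$$G(T)\le1+2hS_J,\qquad S_j=\sum_{l\le j}\phi_l\xi_l. \tag{6}$$

Our advisers pick option $1$ except at certain steps $2j$, where they *bet* by picking option $2$. Each bet earns exactly $2h\xi_j$.

First take fair signs, so that $\mathbb EG(T)\le1$. Let $d=\lfloor\log_2K\rfloor$, and form $d$ disjoint groups of $\lfloor J/d\rfloor$ indices $j$. Use one adviser for each set of groups to bet on. The positive part of a sum of $w$ fair signs has mean at least $\sqrt{w/8}$, by Khintchine's inequality. So the best adviser earns at least $h\sqrt{dJ}/2$ in expectation. This proves the term $N\sqrt{T\ln K}$.

For the other term, use one adviser who always bets. Put

$$\Lambda=\frac{L+1}{2h}\ge1,\qquad\lambda=\frac1{4\Lambda},\qquad\mathbb E\xi_j=\varepsilon=\frac\lambda{16}.$$

Safety and (6) force $S_J\ge-\Lambda$ on every run. For $|\phi|\in\{\tfrac12,1\}$ and $y=\lambda|\phi|$,

$$\mathbb Ee^{-\lambda\phi\xi_j}\ge\cosh y-\varepsilon\sinh y\ge1+\frac{y^2}2-2\varepsilon y\ge1+\frac{\lambda^2}{16}=:\rho.$$

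Let $\tau_j$ count the nonzero $\phi_l$ with $l\le j$. Then $e^{-\lambda S_j}\rho^{-\tau_j}$ is a submartingale starting at $1$. Therefore

$$\mathbb E\rho^{-\tau_J}\ge e^{-\lambda\Lambda}>\tfrac34.$$

If $J\ge1500\Lambda^2$, then $\rho^{-J/2}\le1/4$, and so $\mathbb P(\tau_J\le J/2)\ge1/2$. By (6), the regret is at least

$$2h\varepsilon\,\mathbb E\sum_j(1-\phi_j)-1\ge\frac{h\varepsilon J}2-1=\frac{h^2J}{64(L+1)}-1.$$

If $J<1500\Lambda^2$, then $N^2T/L=O(N\sqrt T)$, and the first construction suffices. The larger of the two bounds is at least half their sum, and $T\ge T_0$ absorbs the additive constants. ∎

### The value of information

The next result shows that the term $T^{2/3}$ in Theorem 1 is needed.

**Theorem 3.** *Let $N\ge4$, $n\ge3$, $K\ge2$ and $L\ge N$, and let $T$ be large enough in terms of $N$. Then*

$$R_{\rm self}\ \ (M\ge0)\qquad\text{and}\qquad R_{\rm info}\ \ (M\ge1)$$

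*are both at least $c\,(T/L+T^{2/3}/\ln T)$, for an absolute constant $c>0$.*

We use the following result of Dekel, Ding, Koren and Peres [5, Theorems 1 and 2]. A player pulls one of two arms in each of $J\ge6$ rounds. It sees only the loss of the arm pulled, and pays one unit for the first pull and for each change of arm. For every randomized player there are fixed losses $\ell_j(0),\ell_j(1)\in[0,1]$ on which its expected regret to the better arm is at least $J^{2/3}/(100\log_2J)$.

*Proof.* The term $T/L$ follows from Theorem 2 with two advisers. For the other term, we turn any rule with worst-case regret $R$ into a bandit player.

*The opponents.* Label three options by residues mod $3$. Given bits $\beta(t)$, place $1+\beta(t)$ opponents at option $t$, $1-\beta(t)$ at option $t-1$, and one at option $t+1$. Their identities are fixed by $t$ and $\beta(t)$. Any further opponents never move.

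The learner's *position* is $z(t)=i(t)-t \bmod 3$, or $*$ at any other option. Before switching costs, step $t$ pays

$$\beta(t)\ \text{ at }z=-1,\qquad\beta(t+1)\ \text{ at }z=+1,\qquad-\beta(t)-\beta(t+1)\ \text{ at }z=0,$$

and zero at $*$. The transitions without a switch are $-1\to+1$, $+1\to0$, $0\to-1$, and possibly $*\to*$.

For $c\in\{0,1\}$, *lane $c$* is the path with $z(t)=-1$ when $t\equiv c\pmod2$ and $z(t)=+1$ otherwise. The two lanes are the advisers.

Let $\bar r(z,z')$ be the payoff of a transition when each bit is replaced by $3/4$. Put $\psi(-1)=\tfrac12$, $\psi(0)=-\tfrac34$ and $\psi(+1)=\psi(*)=0$. The values of $\tfrac14+\psi(z)-\psi(z')-\bar r(z,z')$ are:

| $z\backslash z'$ | $-1$ | $+1$ | $0$ | $*$ |
|---|---|---|---|---|
| $-1$ | $1/2$ | $0$ | $7/4$ | $1$ |
| $+1$ | $0$ | $1/2$ | $1/4$ | $1/2$ |
| $0$ | $1/2$ | $2$ | $11/4$ | $2$ |
| $*$ | $3/4$ | $5/4$ | $2$ | $\ge1/4$ |

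Let $J=\lfloor T/4\rfloor$, and let frame $j$ consist of steps $4j-3,\dots,4j$. A frame is *clean* if all four of its transitions follow a lane. Let $U$ count the other frames. Summing the table over the first $4J$ steps gives

$$\sum\bar r\le J+\tfrac54-\tfrac14U, \tag{7}$$

while each adviser has $\sum\bar r=J$.

*Encoding the losses.* Toss independent fair coins $c_j\in\{0,1\}$, and put $t_j=4j-2+c_j$ and $\delta=1/32$. Using independent uniform variables, let $\beta(t)=1$ with probability $\tfrac34-\delta\theta(t)$. Here $\theta(t)=0$ except at the times $t_j$, where we use one of two versions:

- **(a)** $\theta(t_j)=\ell_j(c_j)$. These opponents do not react, and we use them for self learning.
- **(b)** $\theta(t_j)=\ell_j(c_j)\mathbf 1\{z(t_j-1)=+1\}$. These have memory $1$, and we use them for learning with information.

The bit $\beta(t_j)$ enters only the payoffs of steps $t_j-1$ and $t_j$. Its total coefficient $w_j\in[-2,2]$ is fixed before the bit can be seen. The same is true of the coefficient of every other bit. So the expected payoff over $4J$ steps is

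$$\mathbb E\sum\bar r-\delta\sum_j\mathbb E[w_j\theta(t_j)].$$

Let $y_j$ be the lane of $z(4j-3)$, with $y_j=0$ if it is in neither lane. It is independent of $c_j$. In a clean frame, in either version,

$$w_j\theta(t_j)=2\cdot\mathbf 1\{y_j=c_j\}\,\ell_j(c_j).$$

In other frames the two sides differ by at most $4$. The right side has expectation $\mathbb E\ell_j(y_j)$.

Adviser $c$ thus earns $J-\delta\sum_j\ell_j(c)$ in expectation. Combining this with (7), and allowing $6N$ for leftover steps, we get

$$R\ge\delta\Big[\mathbb E\sum_j\ell_j(y_j)-\min_c\sum_j\ell_j(c)\Big]+\tfrac18\,\mathbb EU-\tfrac54-6N. \tag{8}$$

*The bandit player.* The player simulates the learner and all the random numbers. It makes its $j$th pull just after move $t_j$, before any observation involving $\beta(t_j)$ is due.

In version (a), the learner's own payoffs involve $\beta(t_j)$ only if $z(t_j-1)\in\{+1,0\}$ or $z(t_j)\in\{-1,0\}$. In version (b), generating $\beta(t_j)$ requires a loss value only if $z(t_j-1)=+1$. In these cases the player pulls arm $c_j$ and generates the bit from the observed loss. Otherwise it pulls $y_j$. The simulation is exact in both versions.

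In a clean frame the arm pulled is $y_j$, and consecutive clean frames have the same lane. So the player pays for at most $2U+1$ switches, and its losses exceed $\sum_j\ell_j(y_j)$ by at most $U$. By (8), its expected regret is at most $32(R+\tfrac54+6N)+1$ for every loss sequence. The cited bound now gives $R\ge c\,T^{2/3}/\ln T$ for large $T$. ∎

### Populations of learners

Safety holds against all opponents, so it also applies when every agent learns. Summing (1) over the agents gives the elementary identity

$$\sum_i\nu_i(t)p_i(t)=\tfrac12\big(|\nu(t+1)|^2-|\nu(t)|^2-|\nu(t+1)-\nu(t)|^2\big).$$

The total payoff of any population is therefore at most $N^2/2$, less the number of steps at which $\nu$ changes. In particular, its mean payoff per agent and step is at most $N/(2T)$.

Suppose that all agents use $L$-safe rules. On every run, the mean is then at least $-L/T$, and $\nu$ changes at most $NL+N^2/2$ times. Each agent's total payoff plus $L$ is nonnegative, and these numbers sum to at most $NL+N^2/2$. So the standard deviation of the average payoffs between agents is at most $\sqrt N\,(L+N/2)/T$.

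For any budget with $L\to\infty$ and $L/T\to0$, our rules thus have vanishing regret per step, and a population using them approaches the best possible mean payoff.

## 4 CONCLUSION AND DISCUSSION

The findings of [2] on learning and information now have counterparts that hold for optimal rules, including at the size $N=10$, $n=5$ used there. Agents can learn from their own payoffs alone, while risking an arbitrarily slowly growing sum. Knowing all moves changes the optimal regret against non-reacting opponents by at most an absolute constant factor compared with payoff vectors.

The value of outside information depends on the budget. For $L\le T^{1/3}$, all three kinds of learning have regret of order $T/L$. Against non-reacting opponents, payoff vectors give a strictly better order once $L\gg T^{1/3}\ln T$. Against reacting opponents, outside information saves at most a logarithmic factor. Theorem 2 also shows that the constant expected loss of [8, 9] cannot be made a sure bound in this game, since constant $L$ forces regret linear in $T$.

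The proof of Theorem 1 uses only bounded payoffs and the facts (H) and (F). Take any adversarial bandit problem with bounded payoffs, bounded memory or switching costs, and a default action of known payoff. Measure payoffs relative to the default, and play the default wherever our rule repeats its move. A stay then loses at most a constant depending on $M$, and the same proof gives regret $O(T/L+T^{2/3})$ for all $L$ above a constant.

Some questions remain. We have not removed the logarithm between Theorems 1 and 3, or optimized the dependence of Theorem 1 on $N,K,M$. The horizon is assumed known. The regret bounds, unlike safety, require opponents of bounded memory, and some such restriction is unavoidable for policy regret [4]. We have not analyzed the particular neural rule of [2] or its model of culture. It would be interesting to know whether sharing observations between safe agents lowers the budget each of them needs.

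## REFERENCES

1. D. Challet and Y.-C. Zhang, Emergence of cooperation and organization in an evolutionary game, *Physica A* 246 (1997) 407.
2. W. A. T. Wan Abdullah, Learning strategies for global games with delayed payoffs, arXiv:cond-mat/0210659.
3. J. V. Andersen and D. Sornette, The \$-game, arXiv:cond-mat/0205423.
4. R. Arora, O. Dekel and A. Tewari, Online bandit learning against an adaptive adversary: from regret to policy regret, arXiv:1206.6400.
5. O. Dekel, J. Ding, T. Koren and Y. Peres, Bandits with switching costs: $T^{2/3}$ regret, arXiv:1310.2997.
6. N. Cesa-Bianchi, O. Dekel and O. Shamir, Online learning with switching costs and other adaptive adversaries, arXiv:1302.4387.
7. Z. Feng and P.-L. Loh, Online learning with graph-structured feedback against adaptive adversaries, arXiv:1804.00335.
8. M. Kapralov and R. Panigrahy, Prediction strategies without loss, arXiv:1008.3672.
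9. A. Daniely and Y. Mansour, Competitive ratio versus regret minimization: achieving the best of both worlds, arXiv:1904.03602.
10. T. Lattimore, The Pareto regret frontier for bandits, NIPS 2015.
11. T. Hu, L. Cai and E.-V. Vlatakis-Gkaragkounis, Prudent-Banker: no extra fees for baseline safety in adversarial bandits with and without delays, arXiv:2605.23351.
12. J. Altschuler and K. Talwar, Online learning over a finite action set with limited switching, arXiv:1803.01548.
13. Y. Wu, R. Shariff, T. Lattimore and C. Szepesvári, Conservative bandits, arXiv:1602.04282.
14. P. Carr and R. Jarrow, The stop-loss start-gain paradox and option valuation, *Rev. Financ. Stud.* 3 (1990) 469.
15. B. Awerbuch and R. Kleinberg, Adaptive routing with end-to-end feedback, STOC 2004.
16. M. Zinkevich, Online convex programming and generalized infinitesimal gradient ascent, ICML 2003.
17. P. van Beek, An application of Fourier methods to the problem of sharpening the Berry–Esseen inequality, *Z. Wahrsch. Verw. Gebiete* 23 (1972) 187.
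18. A. Kalai and S. Vempala, Efficient algorithms for online decision problems, *J. Comput. Syst. Sci.* 71 (2005) 291.
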